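\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem,times}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\HS}{{\mathbf H}_0^S}
\newcommand{\pis}{\bm{\pi}_0^{s\aone}}
\newcommand{\qf}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf Stable $\aone$-connectedness \\ via reciprocity and the Tsen--Lang theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
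\maketitle

\begin{abstract}
We give a short proof of Asok's theorem that a smooth proper variety over an infinite perfect field of finite $2$-cohomological dimension is stably $\aone$-connected exactly when it is motivically connected. The proof rests on the reciprocity law for curves and on classical facts about quadratic forms. It does not invoke the Milnor conjecture, Chow--Witt groups, the slice filtration or any spectral sequence, and it applies to every perfect field in which $-1$ is a sum of squares.
\end{abstract}

\section{Introduction}
Let $X$ be a smooth proper variety over a perfect field $k$. One calls $CH_0(X)$ {\em universally trivial} if $\deg\colon CH_0(X_L)\to\Z$ is bijective for all extensions $L/k$. Stably rational varieties have this property. Asok \cite{Asok} related it to two conditions from $\aone$-homotopy theory: $X$ is {\em motivically connected} if it has the zeroth Suslin homology sheaf of a point, and {\em stably $\aone$-connected} if it has the zeroth stable $\aone$-homotopy sheaf of a point. The first condition is a reformulation of universal triviality of $CH_0$. The second looks stronger, since it involves quadratic forms as well as cycles.

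Asok proved that the two conditions agree when $k$ is infinite and has finite $2$-cohomological dimension \cite[Theorem 1]{Asok}; see \cite{FL} for a recent use of this result. Such a field is {\em non-real}, i.e., $-1$ is a sum of squares in it, because the absolute Galois group of an ordered field contains an involution. The purpose of this note is to give a simple proof of the following statement, which therefore contains his.

\begin{thmintro}[See Theorem~\ref{thm:main}]
\label{thmintro:main}
Over a non-real perfect field, a smooth proper variety is motivically connected if and only if it is stably $\aone$-connected.
\end{thmintro}

We know of two earlier proofs. Asok identifies the zeroth stable homotopy sheaf with a Chow--Witt group by means of \cite{AH}. He filters that group, computes the graded pieces using the Milnor conjecture together with duality and a K\"unneth formula for motives, and then compares Pardon spectral sequences. Bondarko \cite[Proposition 2.3.5]{Bondarko} proves Theorem~\ref{thmintro:main}, even without properness, by deducing it from Bachmann's conservativity theorem \cite[Theorem 16]{Bachmann}. That theorem uses D\'eglise's description of orientable homotopy modules, Levine's work on the slice filtration \cite{LevineGW,LevineConv} (or a substitute constructed in \cite{Bachmann}), and again the Milnor conjecture.

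We work with a single section $\alpha$ of a homotopy module over $X$, and show that it is constant. After subtracting a constant, reciprocity on curves expresses each value of $\alpha$ as a sum of transfers of other values, with coefficients in the fundamental ideal $I$. Repeated substitution moves the coefficients into $I^{\dim X+1}$. For the generic value, the Tsen--Lang theorem shows that these finitely many coefficients die after a finite extension of $k$. Such an extension has nilpotent kernel on Witt rings, and this forces $\alpha=0$.

Two ideas are borrowed. Pairing an unramified element with zero-cycles is Merkurjev's method for cycle modules \cite{Merkurjev}, on which $I$ acts trivially. Filtering by transfers of multiples of $I^n$, and showing that the filtration is stationary, follows Levine \cite{LevineGW,LevineConv} and Bachmann \cite{Bachmann}. What seems to be new is that stationarity is read off directly from reciprocity, and that a nilpotence argument replaces the Milnor conjecture. The formalism of transfers and residues, which we quote, also underlies both earlier proofs.

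\subsubsection*{Notation/Conventions}
The field $k$ is perfect, and $L$, $E$ and their variants denote finitely generated extensions of $k$. Sheaves are Nisnevich sheaves on smooth $k$-schemes, extended to essentially smooth $k$-schemes by colimits. A field written as a subscript indicates extension of scalars. We write $GW(L)$ and $W(L)$ for the Grothendieck--Witt and Witt rings of symmetric bilinear forms. The ideal $I(L)\subset GW(L)$ of elements of rank $0$ is generated by the elements $1-\qf{a}$. It maps isomorphically onto the fundamental ideal of $W(L)$, and we identify the two.

\section{Connectedness and sections of homotopy modules}
Section~\ref{ss:modules} states the general facts we quote and translates stable $\aone$-connectedness into a statement about sections. Section~\ref{ss:lemmas} proves one lemma on zero-cycles and one on Witt rings. The theorem is proved in Section~\ref{ss:main}.

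\subsection{Recollections on homotopy modules}
\label{ss:modules}
Let $p\colon X\to\Spec k$ be smooth. Write $\pis(X)$ for the zeroth homotopy sheaf of $\Sigma^\infty_{{\mathbb P}^1}X_+$ and $\HS(X)$ for the zeroth homology sheaf of the Suslin complex of $X$.

\begin{defn}[\cite{Asok}]
The scheme $X$ is {\em stably $\aone$-connected} if $\pis(X)\to\pis(\Spec k)$ is an isomorphism, and {\em motivically connected} if $\HS(X)\to\Z$ is an isomorphism.
\end{defn}

A {\em homotopy module} $M$ is a sequence of strictly $\aone$-invariant sheaves $M_n$, $n\in\Z$, with an identification of each $M_n$ with the ${\mathbb G}_m$-contraction of $M_{n+1}$. It is a graded module over the Milnor--Witt K-theory sheaf, which is itself a homotopy module. We have $K_0^{MW}(L)=GW(L)$, and the symbols in $K_1^{MW}(L)$ satisfy $[gf]=[g]+\qf{g}[f]$ \cite[Chapter 3]{MField}. We use three standard facts.

\begin{enumerate}[label=(H\arabic*),topsep=2pt]
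\item\label{H1} {\em Representability and injectivity} (\cite[\S5.2]{MIntro}, \cite[\S6]{MStable}).\footnote{For finite $k$, these results need Gabber's presentation lemma in the form proved in \cite{HK}.} There is a homotopy module $P(X)$ with $P(X)_0=\pis(X)$ and $\Hom(P(X),M)=M_0(X)$, naturally in $X$ and $M$. A section of $M_0$ over a connected essentially smooth scheme vanishes if it vanishes at the generic point.

\item\label{H2} {\em Transfers.} For finite extensions $E/L$ there are transitive homomorphisms $\tr_{E/L}\colon M_0(E)\to M_0(L)$. On $GW$, the transfer multiplies ranks by $[E:L]$. For forms $q$ and sections $m$ over the appropriate fields,
\[
\tr_{E/L}(q_E\,m)=q\tr_{E/L}(m),\qquad \tr_{E/L}(q\,m_E)=\tr_{E/L}(q)\,m.
\]
If $L'/L$ is separable, not necessarily algebraic, and $E\otimes_LL'=\prod_jE_j$, then there are $u_j\in E_j^\times$ such that
\[
\tr_{E/L}(m)_{L'}=\sum\nolimits_j\tr_{E_j/L'}(\qf{u_j}\,m_{E_j}).
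\]

\item\label{H3} {\em Residues and reciprocity.} Let $C$ be a normal proper integral curve over $L$. A uniformizer at a closed point $c$ determines a residue map $\partial_c\colon M_1(L(C))\to M_0(\kappa(c))$. One has $\partial_c(\theta\beta)=\partial_c(\theta)\,\beta(c)$ for $\theta\in K_1^{MW}(L(C))$ and $\beta\in M_0(C)$, and the form $\partial_c[f]$ has rank $\ord_c(f)$. There are $g_c\in L(C)^\times$, with $g_c$ a unit at $c$ for almost all $c$, such that
\[
\sum\nolimits_c\tr_{\kappa(c)/L}\partial_c(\qf{g_c}\,m)=0\qquad\text{for all } m\in M_1(L(C)).
\]
\end{enumerate}

Residues and transfers are constructed in \cite[Chapters 3--5]{MField}. By \cite[\S3]{Feld21}, a homotopy module defines a Milnor--Witt cycle module, and the three displays are the rules R2b--R2c, R1c and (RC) of \cite[\S\S3--4]{Feld20}. In these references the groups are twisted by $\det\Omega_{L/k}$. We have removed the twists by choosing a generator of this line for every $L$. The elements $u_j$ and $g_c$ compare the chosen generators, and their values play no role.

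\begin{lem}
\label{lem:yoneda}
A smooth $k$-scheme $X$ is stably $\aone$-connected if and only if $p^*\colon M_0(k)\to M_0(X)$ is bijective for every homotopy module $M$.
\end{lem}

\begin{proof}
By \ref{H1} and the Yoneda lemma, the second condition says that $p_*\colon P(X)\to P(\Spec k)$ is an isomorphism. The first says that $p_*$ is an isomorphism in degree $0$. Assume the latter. Morphisms out of $P(Y)$ are sections of degree $0$ over $Y$, so $\Hom(P(Y),p_*)$ is bijective for all smooth $Y$. Taking $Y=\Spec k$ gives a right inverse of $p_*$, and taking $Y=X$ shows that it is also a left inverse.
\end{proof}

\subsection{Zero-cycles and Witt rings}
\label{ss:lemmas}
Let $X$ be smooth and proper, let $M$ be a homotopy module, and fix $\alpha\in M_0(X)$. For $x\in X(E)$, put $\alpha(x)=x^*\alpha\in M_0(E)$. For $n\geq1$, let $F^n(L)\subset M_0(L)$ be the subgroup generated by the elements
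\[
\tr_{E/L}\bigl(q\,\alpha(x)\bigr),\qquad E/L\text{ finite},\quad x\in X(E),\quad q\in I(E)^n.
\]
Thus, for any $q\in GW(E)$, the class of $\tr_{E/L}(q\,\alpha(x))$ modulo $F^1(L)$ does not change if $q$ is replaced by its rank.

\begin{lem}
\label{lem:pairing}
Sending a closed point $x$ of $X_L$ to $\tr_{\kappa(x)/L}\alpha(x)$ defines a homomorphism
\[
\ev\colon CH_0(X_L)\longrightarrow M_0(L)/F^1(L).
\]
\end{lem}

\begin{proof}
Let $\nu\colon C\to X_L$ be the normalization of a closed integral curve, and let $f\in L(C)^\times$. We must show that $\ev$ kills $\nu_*\operatorname{div}(f)$. The form
\[
q_c=\partial_c(\qf{g_c}[f])=\partial_c[g_cf]-\partial_c[g_c]
\]
has rank $\ord_c(f)$. Apply \ref{H3} to $[f]\,\nu^*\alpha$, and then \ref{H2}. Writing $x_c=\nu(c)$, we get
\[
0=\sum_c\tr_{\kappa(c)/L}\bigl(q_c\,\alpha(x_c)_{\kappa(c)}\bigr)
=\sum_c\tr_{\kappa(x_c)/L}\bigl(\tr_{\kappa(c)/\kappa(x_c)}(q_c)\,\alpha(x_c)\bigr).
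\]
Modulo $F^1(L)$, we may replace $\tr_{\kappa(c)/\kappa(x_c)}(q_c)$ by its rank $[\kappa(c):\kappa(x_c)]\ord_c(f)$. The right side then becomes $\ev(\nu_*\operatorname{div}(f))$.
\end{proof}

If $k$ is non-real, there is an integer $s$ with $2^s=0$ in $W(k)$; see \cite[Chapter XI, \S2]{Lam}, and take $s=1$ in characteristic $2$. Hence, for every $L$ and every $a\in L^\times$,
\begin{equation}
\label{eq:nil}
(1-\qf{a})^{s+1}=2^s(1-\qf{a})=0.
\end{equation}

\begin{lem}
\label{lem:kernel}
Suppose $k$ is non-real of characteristic $\neq2$, and let $k'/k$ be a finite Galois extension. Put $J(L)=\ker(I(L)\to I(Lk'))$. There is an integer $N$ such that $J(L)^N=0$ for all $L$.
\end{lem}

\begin{proof}
A Sylow $2$-subgroup of $\operatorname{Gal}(Lk'/L)$ gives a tower $L\subset L_0\subset\dots\subset L_r=Lk'$ with $[L_0:L]$ odd, each $L_{i+1}=L_i(\sqrt{a_i})$ quadratic over $L_i$, and $r\leq[k':k]$. Let $J_i=\ker(I(L)\to I(L_i))$. Extensions of odd degree are injective on Witt rings by Springer's theorem \cite[VII.2.7]{Lam}, so $J_0=0$. The kernel of $W(L_i)\to W(L_{i+1})$ is the ideal generated by $1-\qf{a_i}$ \cite[VII.3.2]{Lam}, so $J_{i+1}^{s+1}\subset J_i$ by \eqref{eq:nil}. Take $N=(s+1)^{[k':k]}$.
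\end{proof}

\subsection{Motivic vs.\ stable $\aone$-connectedness}
\label{ss:main}

\begin{thm}
\label{thm:main}
Let $k$ be a non-real perfect field. A smooth proper $k$-variety $X$ is motivically connected if and only if it is stably $\aone$-connected.
\end{thm}

\begin{proof}
Suppose $X$ is motivically connected. By definition, $\HS(X)(L)$ is the group of zero-cycles on $X_L$ modulo the differences $Z(0)-Z(1)$, where $Z$ is a finite correspondence from $\aone_L$ to $X_L$. It therefore surjects onto $CH_0(X_L)$, compatibly with degrees, and so $\deg\colon CH_0(X_L)\to\Z$ is bijective for all $L$. In particular, each $X_L$ is connected. We verify the condition of Lemma~\ref{lem:yoneda} for a homotopy module $M$.

\smallskip
\noindent{\em Step 1: splitting off the constants.} Choose a zero-cycle $z=\sum n_iz_i$ of degree $1$ on $X$, and define
\[
\lambda\colon M_0(X)\longrightarrow M_0(k),\qquad \lambda(\alpha)=\sum n_i\tr_{\kappa(z_i)/k}\alpha(z_i).
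\]
By \ref{H2}, $\lambda p^*$ is multiplication by the form $\sum n_i\tr_{\kappa(z_i)/k}(1)$. This form has rank $1$, so it is a unit: by \eqref{eq:nil}, every element of $I(k)$ is nilpotent. It thus suffices to show that $\lambda$ is injective. Fix $\alpha$ with $\lambda(\alpha)=0$, and form the groups $F^n(L)$ for this $\alpha$.

\smallskip
\noindent{\em Step 2: every value of $\alpha$ lies in every $F^n$.} Since $k$ is perfect, $L/k$ is separable. The base change formula in \ref{H2} then shows that $\ev(z_L)$ is the class of $\lambda(\alpha)_L=0$. Any $x\in X(L)$ is rationally equivalent to $z_L$, so Lemma~\ref{lem:pairing} gives
\[
\alpha(x)\in F^1(L)\qquad\text{for all $L$ and all $x\in X(L)$.}
\]
Now take a generator $\tr_{E/L}(q\,\alpha(x))$ of $F^n(L)$. By what we have just shown, applied over $E$, we can write $\alpha(x)=\sum_j\tr_{E_j/E}(q_j\,\alpha(x_j))$ with $q_j\in I(E_j)$. Then
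\[
\tr_{E/L}(q\,\alpha(x))=\sum\nolimits_j\tr_{E_j/L}(q\,q_j\,\alpha(x_j))\in F^{n+1}(L).
\]
Hence $F^1(L)=F^n(L)$ for all $n\geq 1$.

\smallskip
\noindent{\em Step 3: $\alpha=0$.} Let $d=\dim X$, let $K=k(X)$, and let $\xi\in X(K)$ be the generic point. By Step 2, there is a finite sum
\begin{equation}
\label{eq:generic}
\alpha(\xi)=\sum\nolimits_i\tr_{E_i/K}\bigl(q_i\,\alpha(x_i)\bigr),\qquad x_i\in X(E_i),\quad q_i\in I(E_i)^{d+1},
\end{equation}
in which each $E_i$ has transcendence degree $d$ over $k$. The ideal $I^{d+1}$ of the Witt ring is generated by Pfister forms of dimension $2^{d+1}$, and an isotropic Pfister form is zero in the Witt ring \cite[Corollary 6.3]{EKM}.

If $k$ has characteristic $2$, then $[E_i:E_i^2]=2^d$, so every diagonal form of dimension $>2^d$ over $E_i$ is isotropic. Thus all $q_i$ vanish, and $\alpha=0$ by \ref{H1}.

Suppose the characteristic is not $2$. By the Tsen--Lang theorem \cite{Lang}, every quadratic form of dimension $>2^d$ over the compositum $E_i\bar k$ is isotropic. So $q_i$ vanishes over $E_i\bar k$, and there is one finite Galois extension $k'/k$ such that each $q_i$ vanishes over $E_ik'$. In the notation of Lemma~\ref{lem:kernel}, $q_i\in J(E_i)$. Note that extension of scalars preserves the ideals $J$. We prove by descending induction on $n\geq0$ that
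\[
J(L)^n\cdot\alpha_L=0\ \text{ in } M_0(X_L)\qquad\text{for all } L.
\]
For $n=N$, this follows from Lemma~\ref{lem:kernel}. Assume it for $n+1$, and let $q\in J(L)^n$. The extension $L(X)/K$ is separable because $L/k$ is. Write $E_i\otimes_KL(X)=\prod_jE_{ij}$. Extending \eqref{eq:generic} to $L(X)$ and multiplying by $q$, we obtain from \ref{H2}
\[
q\,\alpha(\xi)_{L(X)}=\sum\nolimits_{i,j}\tr_{E_{ij}/L(X)}\bigl(\qf{u_{ij}}\,q\,q_i\,\alpha(x_i)_{E_{ij}}\bigr).
\]
The form $q\,q_i$ lies in $J(E_{ij})^{n+1}$. It therefore kills $\alpha_{E_{ij}}$, and hence also the value $\alpha(x_i)_{E_{ij}}$. So $q\,\alpha_L$ vanishes at the generic point of $X_L$, and $q\,\alpha_L=0$ by \ref{H1}. This completes the induction. The case $n=0$, $L=k$ says that $\alpha=0$. Thus $X$ is stably $\aone$-connected.

\smallskip
The converse is formal, and we argue as in \cite{Asok}. In the category of $\aone$-invariant sheaves with transfers, $\HS(X)$ represents the functor $A\mapsto A(X)$ \cite[Lectures 2 and 13]{MVW}. Every such $A$ is the degree $0$ part of a homotopy module, a consequence of Voevodsky's cancellation theorem \cite[\S1]{Deglise}. If $X$ is stably $\aone$-connected, then $A(k)\to A(X)$ is bijective for all $A$ by Lemma~\ref{lem:yoneda}. By the Yoneda lemma, $\HS(X)\to\HS(\Spec k)=\Z$ is an isomorphism.
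\end{proof}

\begin{rem}
Lemma~\ref{lem:kernel} and the induction in Step 3 are there to avoid the Milnor conjecture. A reader who grants it \cite{OVV}, and assumes $\operatorname{cd}_2(k)<\infty$ as in \cite{Asok}, can omit both. In characteristic $\neq2$, the conjecture and the Arason--Pfister theorem $\bigcap_nI^n=0$ give $I(E)^n=0$ for all finite $E/K$ once $n>\operatorname{cd}_2(k)+d$. Step 2 then gives $\alpha(\xi)\in F^n(K)=0$.
\end{rem}

\end{document}
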